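\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}

\title{Totally geodesic surfaces and sums of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of DeBlois's theorem that closed embedded totally
geodesic surfaces occur in infinitely many hyperbolic knot complements in
rational homology spheres. Our knots all lie in $\RP^3\#\RP^3\#L(4,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a hyperbolic $3$--manifold, always assumed complete, orientable
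and of finite volume. A surface in $M$ is \emph{totally geodesic} if its
preimage in $\mathbb{H}^3$ is a union of hyperbolic planes. We are concerned
with such surfaces which are closed, connected, orientable and embedded. They
are easily produced by doubling, and Long showed that an immersed one gives an
embedded one in a finite cover \cite{Long}. It is harder to find them when the
homology of $M$ is required to be small. Menasco and Reid excluded them from
alternating knot complements and proposed the following \cite{MR}.

\begin{conj}[Menasco--Reid]
The complement of a hyperbolic knot in $S^3$ never contains a closed embedded
totally geodesic surface.
\end{conj}

Leininger showed that closed embedded surfaces in hyperbolic knot complements
can have arbitrarily small principal curvatures \cite{Le}. DeBlois then
answered a question of Reid by proving that the analogous statement for
rational homology spheres fails \cite{De}.

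\begin{thm}[DeBlois]\label{cusped}
Infinitely many hyperbolic $3$--manifolds are knot complements in rational
homology spheres and contain a closed embedded totally geodesic surface.
\end{thm}

He glues a compact orbifold to a cusped one along a totally geodesic sphere
with four cone points, and takes cyclic branched covers. To control their
homology he derives a presentation for the group of a three-cusped manifold,
computes its three-variable Alexander polynomial from a $6\times5$ Fox matrix,
and adapts an argument of Sakuma. More recently DeBlois, Gharagozlou and
Hoffman disproved the conjecture itself with four knots in $S^3$ \cite{DGH}.
Taking cyclic covers of prime degree of one of their complements gives a
second proof of Theorem \ref{cusped}. These knots were found by a computer
enumeration of subgroups of index up to $24$ in prism orbifold groups, and one
example is also verified by hand in \cite{DGH}.

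In this paper we keep DeBlois's plan of gluing two orbifolds, but choose them
so that the homology of the covers need not be computed. One is a single
truncated tetrahedron, and the other is a quotient of the square grid. After a
Dehn filling, the singular locus becomes a connected sum of cores of lens
spaces, whose branched covers can be recognized at sight. As a result, all of
the knots lie in the same manifold.

The companion theorem of \cite{De} also has a short proof.

\begin{thm}[DeBlois]\label{closed}
Infinitely many hyperbolic rational homology spheres contain a closed embedded
totally geodesic surface.
\end{thm}

Section \ref{sec:closed} records two standard facts and proves Theorem
\ref{closed}. Section \ref{sec:cusped} proves Theorem \ref{cusped}, and needs
only the two facts and the notation from Section \ref{sec:closed}. We end with
a question.

\section{Theorem \ref{closed}}\label{sec:closed}

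Following Thurston \cite{Th}, Paoluzzi--Zimmermann \cite{PZ} and DeBlois, we
build compact pieces from \emph{truncated tetrahedra}. These are compact
hyperbolic polyhedra with the shape of a tetrahedron whose vertices have been
cut off, in which the four triangles meet the four hexagons at right angles.
Number the missing vertices $0,1,2,3$. We write $T_i$ for the triangle at $i$,
$ij$ for the edge directed from $T_i$ to $T_j$, and $ijk$ for a hexagon.

\begin{fact}[{\cite[Theorem 2.2]{FP}}]\label{tet}
Assign positive angles to the six edges of a tetrahedron, with sum less than
$\pi$ at each vertex. There is a truncated tetrahedron with these dihedral
angles, unique up to label-preserving isometry. In particular, each
permutation of the vertices which preserves the angles is realized by an
isometry.
\end{fact}

By an \emph{$n$--fold cyclic branched cover} of a manifold $O$ over a knot $J$
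we mean one determined by a homomorphism $H_1(O-J)\to\Z/n$ which sends a
meridian of $J$ to $1$.

\begin{fact}\label{cover}
Let $O$ be a complete orientable hyperbolic orbifold of finite volume whose
singular locus is a knot $J$ of cone angle $2\pi/n$. Suppose that $O$ contains
an embedded totally geodesic sphere meeting $J$ perpendicularly in four
points. Then an $n$--fold cyclic branched cover of $O$ over $J$ is a
hyperbolic manifold containing a closed embedded totally geodesic surface of
genus $n-1$. A family of such covers with $n$ unbounded contains infinitely
many homeomorphism types.
\end{fact}

Indeed, the cone angle upstairs is $2\pi$. The preimage of the sphere is
orientable, it is connected because each cone point has only one preimage, and
its Euler characteristic is $2n-4(n-1)$. The deck group is a group of $n$
isometries. A hyperbolic manifold of finite volume has finite isometry group,
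so the last assertion follows from Mostow--Prasad rigidity.

The closed examples are twisted doubles, as in \cite{De}, but we choose the
twist to make the singular locus connected.

\begin{thm*}
For each prime $p\geq7$, some hyperbolic rational homology sphere contains a
closed embedded totally geodesic surface of genus $p-1$.
\end{thm*}

\begin{proof}
Take the regular truncated tetrahedron with angles $2\pi/3p$, and glue its
hexagons by $012\to123$ and $230\to013$. (This is the one-tetrahedron
triangulation of $L(5,2)$; see \cite{JR}.) Both maps come from odd
permutations, so the quotient $Q$ is orientable. The directed edges fall into
two classes
\[ a=\{01,12,23\},\qquad b=\{02,13,30\}, \]
giving two singular arcs of cone angle $2\pi/p$. Each three of their four
endpoints span exactly one $T_i$. So $\partial Q$ is a totally geodesic sphere
tiled by equilateral triangles like the surface of a tetrahedron, and every
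permutation of its cone points is realized by an isometry. Coning off
$\partial Q$ restores the untruncated tetrahedron, so the underlying manifold
of $Q$ has fundamental group $\langle a,b\mid a^2=b,\ ab^2=1\rangle\cong\Z/5$.

Glue two copies of $Q$ by the isometry which transposes an end of $a$ with an
end of $b$. The four arcs join up into a knot $J$ in an $\F_p$--homology
sphere. It is classical that the $p$--fold cyclic branched cover is again an
$\F_p$--homology sphere, and we recall why. If $E$ is the exterior of $J$ and
$\mu$ is a meridian, then $H_*(E,\mu;\F_p)=0$; in particular the cover exists.
The complex $C_*(\widetilde E,\widetilde\mu;\F_p)$ of the covering pair is
free over $\F_p[t]/(t^p-1)=\F_p[t]/(t-1)^p$. Powers of $t-1$ filter it with
each quotient a copy of $C_*(E,\mu;\F_p)$, so it is acyclic. Hence
$H_1(\widetilde E;\F_p)$ is generated by $\widetilde\mu$, which bounds a disk
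in the branched cover. Fact \ref{cover} now gives the statement, and Theorem
\ref{closed} with it.
\end{proof}

\section{Theorem \ref{cusped}}\label{sec:cusped}

We prove Theorem \ref{cusped} in the following sharper form.

\begin{thm*}
For every odd $n\geq3$ there is a knot in $\RP^3\#\RP^3\#L(4,1)$ whose
complement $M_n$ is hyperbolic and contains a closed embedded totally geodesic
surface of genus $n-1$. The $M_n$ represent infinitely many homeomorphism
types.
\end{thm*}

Here is the plan. The \emph{pillow} is the double of the regular hyperbolic
quadrilateral, or \emph{square}, with angles $\pi/n$. Doubling the segment
between the midpoints of two opposite sides gives a \emph{midline} of the
pillow; its two midlines are exchanged by an isometry. We construct a compact
orbifold $Y$ and a one-cusped orbifold $X$, each with the pillow as totally
geodesic boundary, and glue them to form $O_n$. We then identify a Dehn
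filling $S$ of $O_n$ and its branched cover $S_n$.
\[ \xymatrix@C=5em{ M_n \ar[r]^{\text{filling}} \ar[d] & S_n \ar[d] \\
 O_n \ar[r]^{\text{filling}} & S } \]
Topological statements about orbifolds will refer to their underlying
manifolds.

\begin{remark}
All but one of the Dehn fillings of $M_n$ are rational homology spheres, and
all but finitely many are hyperbolic \cite{Th}. So $M_n$ is also a knot
complement in a hyperbolic rational homology sphere.
\end{remark}

\emph{The compact piece.} Take the truncated tetrahedron with angle $\pi/2n$
along $01,12,23,30$ and angle $\pi/n$ along $02,13$. It exists by Fact
\ref{tet}, and $i\mapsto i+1\pmod 4$ is realized by an orientation-reversing
isometry. Use this isometry to make the gluings
\[ 012\to123,\qquad 230\to301. \]
(This is the one-tetrahedron triangulation of $L(4,1)$ \cite{JR}.) Call the
resulting orientable orbifold $Y$, and call the two glued hexagons $H$ and
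$H'$, respectively. The directed edges fall into two classes
\[ a=\{01,12,23,30\},\qquad b=\{02,13\}, \]
giving singular arcs of cone angle $2\pi/n$, with initial points $a^-,b^-$ and
terminal points $a^+,b^+$.

Each $T_i$ is isosceles. Its base joins $a^-$ to $a^+$, and its apex, of angle
$\pi/n$, is $b^-$ for $i=0,1$ and $b^+$ for $i=2,3$. The gluings join $T_1$ to
$T_2$ and $T_3$ to $T_0$ along their bases. This forms two squares with angles
$\pi/n$, each with corners $a^-,b^-,a^+,b^+$ in cyclic order. The legs of
$T_0$ are glued to those of $T_1$, and the legs of $T_2$ to those of $T_3$. So
$\partial Y$ is the pillow. We will use three properties of $Y$.
\begin{enumerate}
\item[(i)] Each singular arc joins opposite corners of the pillow.
\item[(ii)] Capping $\partial Y$ with a ball gives a manifold with fundamental
group $\langle a,b\mid a^2=b,\ a^2b=1\rangle\cong\Z/4$.
\item[(iii)] The midline through the sides $a^-b^-$ and $a^+b^+$ crosses
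$\partial H'$ exactly once. Indeed, it passes through $T_0,T_1,T_2,T_3$ and
back to $T_0$, crossing sides of $H,H,H,H'$ in turn.
\end{enumerate}

\emph{The cusped piece.} We use a periodic pattern of hemispheres, in the
spirit of the description of the square weave in \cite{CKP}. Put
\[ R=\frac{1}{2\cos(\pi/2n)},\qquad r=\sqrt{\tfrac12-R^2},\qquad d=2r^2. \]
Since $1/2<R\leq1/\sqrt3$, both $r$ and $d$ lie in $(0,1/2)$. In the upper
half-space model, center a hemisphere of radius $r$ at each point of $\Z^2$,
and one of radius $R$ at each point of $(\Z+\frac12)^2$. Let $\Omega$ be the
closed region above all of them.

Among hemispheres of equal radius, the highest over a point $(x,y)$ is the one
with the nearest center. For $(x,y)\in[0,\frac12]^2$, the squared heights of
the nearest small and large hemispheres differ by $d-x-y$. So the faces of
$\Omega$ project to the diamonds $|x-i|+|y-j|\leq d$, for $(i,j)\in\Z^2$, and
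to the octagons which these leave in the unit squares; see Figure \ref{grid}.
The faces are compact, since their vertices have squared height
$r^2(1-4r^2)>0$. Adjacent octagonal faces meet at angle $\pi/n$ by the choice
of $R$. They meet the other faces at right angles because $r^2+R^2=1/2$. By
symmetry, the face over each diamond is therefore a square with angles
$\pi/n$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.35]
\clip (-1.5,-1.5) rectangle (2.5,1.5);
\draw[step=1] (-2,-2) grid (3,2);
\draw[line width=2.4pt]
 (-1,-2)--(-1,-1)--(0,-1)--(0,0)--(1,0)--(1,1)--(2,1)--(2,2);
\foreach \i in {-1,0,1,2}{\foreach \j in {-1,0,1}{
 \filldraw[fill=gray!25]
 (\i+0.34,\j)--(\i,\j+0.34)--(\i-0.34,\j)--(\i,\j-0.34)--cycle;}}
\draw[dashed] (-2,-2)--(2,2) (-1,-2)--(3,2);
\draw[dotted,very thick] (-1.5,2)--(2.5,-2);
\fill (0,0) circle (1pt);
\end{tikzpicture}
\caption{The faces of $\Omega$ from above, with the origin marked. The bold
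staircase between the dashed lines $x-y=0$ and $x-y=1$ covers one singular arc
of $X$. The dotted line is $x+y=\frac12$.}
\label{grid}
\end{figure}

Double $\Omega$ along its octagonal faces. The result is a hyperbolic orbifold
with cone angles $2\pi/n$, whose totally geodesic boundary consists of one
pillow for each point of $\Z^2$. Reparametrizing vertical rays identifies it
with the slab $\R^2\times(-1,1)$ minus the open octahedra
\[ |x-i|+|y-j|+|z|<d,\qquad (i,j)\in\Z^2. \]
The two copies of $\Omega$ become the halves $z\geq0$ and $z\leq0$, and the
singular locus is what remains of the square grid in the plane $z=0$. We make
this identification symmetrically, so that the symmetries of the grid and the
reflection $z\mapsto-z$ act by hyperbolic isometries.

Let $\Gamma$ be the group consisting of the following maps, for
$(i,j)\in\Z^2$:
\[ \gamma_{i,j}(x,y,z)=
\begin{cases}
(x+i,\ y+j,\ z) & \text{if $i+j$ is even},\\
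(y+i,\ x+j,\ -z) & \text{if $i+j$ is odd}.
\end{cases} \]
It preserves orientation and permutes the octahedra simply transitively. The
map $\gamma_{i,j}$ adds $i+j$ to $x+y$, so the maps of the second kind have no
fixed points and the action is free. The quotient
$W=(\R^2\times[-1,1])/\Gamma$ is the twisted $I$--bundle over the Klein
bottle, with boundary a single torus, and the closed octahedra project to one
ball $B\subset W$. Let $X=W-\operatorname{int}B$. With $\partial W$ regarded
as a cusp, $X$ is a complete hyperbolic orbifold of finite volume whose
totally geodesic boundary $\partial B$ is the pillow. It has two singular
arcs, which come from the grid edges joining the origin to $(1,0,0)$ and to
$(0,1,0)$.

The plane $x=y$ cuts $\partial B$ in a midline $\delta$. Form $O_n$ by gluing
$Y$ to $X$ with an isometry taking the midline of (iii) to $\delta$, and let
$J$ be its singular locus. Let $S$ be the Dehn filling of $O_n$ along the
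slope $\alpha\subset\partial W$ of the translation $\gamma_{1,1}$.

Call a knot in a lens space a \emph{core} if its exterior is a solid torus.
Recall that $\RP^3$ and $L(4,1)$ are the only lens spaces with fundamental
groups of order $2$ and $4$, up to homeomorphism.

\begin{lem}\label{sum}
$J$ is a knot, and the pair $(S,J)$ is a connected sum of cores in $\RP^3$,
$\RP^3$ and $L(4,1)$.
\end{lem}

\begin{proof}
The planes $x-y\in\Z$ project to a single annulus $A\subset W$, whose boundary
curves have slope $\alpha$. They cut the slab into beams which fall into two
$\Gamma$--orbits, represented by $0\leq x-y\leq1$ and $-1\leq x-y\leq0$. The
stabilizers of these beams are generated by the screw motions $\gamma_{1,0}$
and $\gamma_{0,1}$, each with square $\gamma_{1,1}$. Hence $A$ cuts $W$ into
two solid tori $V_1,V_2$, and $\alpha$ winds twice around each.

Each $V_k$ contains a half $B_k$ of $B$ and one singular arc, which is covered
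by a staircase as in Figure \ref{grid}. Close up this arc by an unknotted arc
in $B_k\cap\{z=0\}$. The resulting simple closed curve $c_k$ runs once along
the M\"obius band $V_k\cap\{z=0\}$, so it is isotopic to the central circle of
$V_k$.

Two meridian disks of the filling torus cap off $A-\operatorname{int}B$ to a
disk $D$ with boundary $\delta$. They cut the filling torus into two
$2$--handles, one attached to each $V_k$ along $\alpha$. Together with its
handle, $V_k$ is a punctured $\RP^3$, and $c_k$ is a core of this $\RP^3$. So
$D$ cuts $S-\operatorname{int}Y$ into two pieces, the $k$th of which is
$(\RP^3,c_k)$ with a ball containing an unknotted arc removed. (That ball is
the union of $B_k$ and the ball which fills the puncture.)

Replace each of these two pieces by a ball containing an unknotted arc, and
call the result $(S_0,J_0)$. Then $(S,J)$ is a connected sum of $(S_0,J_0)$
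with the two pairs $(\RP^3,c_k)$. The exterior of an unknotted arc in a ball
is a thickened annulus, so up to collars the exterior of $J_0$ is the exterior
of $a\cup b$ in $Y$ with a $2$--handle, a neighborhood of $D$, attached along
$\delta$. The exterior of $a\cup b$ is a genus two handlebody, since the disks
$H$ and $H'$ cut it into a ball. By (iii) the $2$--handle cancels the
$1$--handle dual to $H'$, leaving a solid torus. Thus $J_0$ is connected and
is a core of the lens space $S_0$, which is $L(4,1)$ by (ii).
\end{proof}

We can now finish the proof of the theorem. Orient $J$, and let $\mu$ be a
meridian. In each summand of Lemma \ref{sum}, the exterior of the core is a
solid torus around which $\mu$ winds $m$ times, where $m$ is $2$ or $4$. As
$n$ is odd, the first homology of this solid torus has a homomorphism to
$\Z/n$ sending $\mu$ to $1$. The corresponding cover is a solid torus around
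which the lift of $\mu^n$ again winds $m$ times. So the branched cover of the
summand is again $\RP^3$ or $L(4,1)$, respectively. The three homomorphisms
combine to give $\phi\colon H_1(S-J)\to\Z/n$, and hence a cyclic branched
cover $S_n\to S$. Each summing sphere meets $J$ twice and so is covered by a
single sphere. Therefore
\[ S_n\cong\RP^3\#\RP^3\#L(4,1). \]

It remains to see that the filling torus has connected preimage. The plane
$x+y=\frac12$ misses the octahedra, because $d<\frac12$. It projects to an
annulus in $X$ with boundary on $\partial W$, which each singular arc crosses
once. By (i), $J$ always leaves $Y$ at the corner opposite to the one where it
entered, so in the slab it continues straight along a line of the grid. Thus
$x+y$ increases along both arcs or decreases along both, and the two crossings
have the same sign. It follows that $2\mu$ is homologous in $S-J$ to a cycle
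on $\partial W$. Since $2$ generates $\Z/n$, the preimage of the filling torus
is a single solid torus in $S_n$.

Let $M_n$ be the complement of its central circle. Then $M_n$ is an $n$--fold
cyclic branched cover of $O_n$ over $J$, and Fact \ref{cover}, applied to the
pillow, proves the theorem. \qed

\section{Further directions}

In the last section of \cite{De}, DeBlois suggested looking for knots in $S^3$
by arranging that the singular locus becomes an unknot after filling. Lemma
\ref{sum} achieves the analog of this with cores of lens spaces in place of
the unknot. The two summands $\RP^3$ come from the two M\"obius bands of the
Klein bottle, and $L(4,1)$ comes from the tetrahedron, so both pieces would
have to change in order to reach $S^3$. Since \cite{DGH} shows that examples
in $S^3$ do exist, it seems worthwhile to ask the following.

\begin{ques}
Does $S^3$ contain hyperbolic knots whose complements have closed embedded
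totally geodesic surfaces of every positive even genus?
\end{ques}

\end{document}
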